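\documentclass{amsart}
\usepackage{amssymb,enumerate,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary}
\newtheorem*{proD}{Proposition}

\newcommand{\F}{\mathbb F}
\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\fit#1{{\bf F}(#1)}
\def\aut#1{{\rm Aut}(#1)}
\def\out#1{{\rm Out}(#1)}
\def\alt#1{{\rm Alt}(#1)}
\def\sym#1{{\rm Sym}(#1)}

\begin{document}

\title{On Disjoint and Common Zeros of Characters in Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewis, Morotti, Pacifici, Sanus and Tong-Viet asked how many conjugacy classes are needed to provide a zero for every nonlinear irreducible character of a finite group, and how many such characters force two of them to share a zero. We show that neither number has an absolute bound: for every $t$, some solvable group of Fitting height $t$ has $t$ nonlinear irreducible characters with pairwise disjoint sets of zeros. We also prove that every finite group has an element on which a fixed positive proportion of its nonlinear irreducible characters vanish.
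\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Burnside, each nonlinear irreducible character of a finite group $G$ has a zero. The theorem does not say how the zeros of different characters are placed with respect to one another. This question was taken up by N.~N.~Hung, A.~Moret\'o and L.~Morotti in \cite{HMM}, and then by M.~L.~Lewis, L.~Morotti, E.~Pacifici, L.~Sanus and H.~P.~Tong-Viet in \cite{LMPST}.

Two problems are considered in \cite{LMPST}. The first concerns the least number $\kappa(G)$ of conjugacy classes such that every nonlinear $\chi\in\irr G$ vanishes on one of them. The second concerns the largest number $\alpha(G)$ of nonlinear irreducible characters no two of which have a common zero. Clearly $\alpha(G)\leq\kappa(G)$. The conjectures of that paper predict an absolute bound, and the nonabelian simple groups are treated there as evidence.

For solvable groups, a standard argument gives the following estimate, which we do not claim as new (compare \cite{HMM} and \cite{LMPST}). We write $h(G)$ for the Fitting height.

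\begin{proD}
If $G$ is solvable, then $\alpha(G)\leq h(G)$.
\end{proD}

Can the Fitting height be replaced by a constant? Our first main result shows that it cannot be lowered at all.

\begin{thmA}
For every $t\geq1$ there is a solvable group of odd order and Fitting height $t$ which has $t$ nonlinear irreducible characters with pairwise disjoint sets of zeros.
\end{thmA}

So the conjectured bound fails for both problems.

\begin{corC}
The largest value of $\alpha(G)$ on the solvable groups of Fitting height $t$ is exactly $t$. In particular, neither $\alpha(G)$ nor $\kappa(G)$ is bounded by an absolute constant.
\end{corC}

Let $n(G)$ be the number of nonlinear irreducible characters of $G$, and let $m(G)$ be the largest number of zeros in a column of its character table. Bounding $n(G)$ in terms of $m(G)$ is the subject of a paper by A.~Moret\'o and J.~Sangroniz \cite{MS}. Since $n(G)\leq\kappa(G)m(G)$, an absolute bound for $\kappa(G)$ would have given a linear estimate. Our second main result is that this consequence holds nevertheless.

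\begin{thmB}
There is an absolute constant $C$ such that $n(G)\leq C\,m(G)$ for every finite group $G$.
\end{thmB}

As $m(G)\leq n(G)$, this is best possible up to the value of $C$, which we do not compute. To our knowledge, no linear bound for arbitrary finite groups was known. Theorem~B depends on the classification of the finite simple groups, whereas Theorem~A does not.

Part of our argument resembles the way in which M.~Bianchi, J.~Brough, R.~Camina and E.~Pacifici locate zeros on a chief factor in \cite[Corollary 4.4]{BBCP}. There, an element either avoids all conjugates of an inertia subgroup, and so is a zero of an induced character, or it is a zero of a character assembled from the simple direct factors. In Proposition~\ref{layer} we apply a similar alternative to many characters at once. Like them, we also use extendible characters and subsets of the simple factors (Lemma~\ref{marking}). For Theorem~A we construct modules on which prescribed elements avoid every proper inertia subgroup.

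All groups below are finite, and logarithms are to base $2$. We write $f\ll g$ if $f/g$ is bounded above by an absolute constant.

\section{Preliminaries}

We collect here the published results that we need. Let $k(G)$ be the number of conjugacy classes of $G$, and set
\[ r(G)=k(G)/|G:G'|. \]
Most of the work for Theorem~B goes into showing that this ratio grows with the length of $G$.

\begin{lemma}\label{ratio}
If $N\trianglelefteq G$ and $H\leq G$, then $r(G/N)\leq r(G)$ and $r(H)\leq|G:H|^2r(G)$.
\end{lemma}

\begin{proof}
The number $r(G)$ is the average number of classes in a coset of $G'$. Each coset of $G'$ maps onto a coset of $(G/N)'$, which contains no more classes, and all the latter cosets are hit equally often. This gives the first claim. The second follows from $k(H)\leq|G:H|k(G)$ and $|G:G'|\leq|G:H||H:H'|$.
\end{proof}

\begin{theorem}\label{simple}
Let $S$ be a nonabelian simple group.
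\begin{enumerate}[\upshape (a)]
\item \cite[Lemma 4.2]{Mo}, \cite[Lemma 5]{BCLP} Some nonprincipal $\varphi\in\irr S$ extends to $\aut S$. For any such $\varphi$, the character $\varphi\times\cdots\times\varphi$ of $S^d$ extends to $\aut S\wr\sym d$.
\item \cite{GM}, \cite{KLS} There are two elements of $S$ such that no proper subgroup contains a conjugate of each.
\item \cite[Theorem 5.1]{MNO} If $S$ is of Lie type, there are four classes such that every nonprincipal irreducible character of $S$ vanishes on one of them.
\item \cite{Bl} With finitely many exceptions for $S$, every central element of the universal covering group $\widehat S$ is a commutator.
\end{enumerate}
\end{theorem}

The next statement concerns permutation groups.

\begin{theorem}\label{perm}
There are absolute constants $c_1>0$ and $c_2\geq2$ with the following properties. Let $P$ be a transitive group of degree $d\geq2$.
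\begin{enumerate}[\upshape (a)]
\item \cite{BP} If $t\geq4$ and $P$ has no composition factor $\alt j$ with $j>t$, then $P$ has at least $2^{c_1d/t}$ orbits on the power set.
\item \cite{LSS} We have $|P:P'|\leq4^{d/\sqrt{\log d}}$.
\item \cite{Di} If $P$ is solvable, its derived length is at most $\frac52\log_3d$.
\item \cite{BKR}, \cite{LMM} Every submodule of a module induced from an $a$-dimensional module of a subgroup of index $d$, in any group, is generated by at most $c_2ad/\sqrt{\log d}$ elements.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{keller}\cite{Ke}
There is a constant $\beta>0$ such that $k(G)\geq|G|^\beta$ for every solvable group $G$ with trivial Frattini subgroup.
\end{theorem}

\begin{lemma}\label{primitive}\cite[Corollary 1.10 and Theorem 3.5]{MW}
Let $L$ be a solvable primitive linear group on a finite vector space $W$, and let $Z$ be a maximal abelian normal subgroup of $L$. Then $Z$ spans a field $\F$ over which $L$ acts semilinearly. If $w=\dim_\F W$, then $|\cent LZ:Z|\leq w^{13/2}$.
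\end{lemma}

(If $D=\cent LZ$, then $\fit D/Z$ has order $e^2$ with $e$ dividing $w$, and it is a faithful completely reducible module for $D/\fit D$. The P\'alfy--Wolf bound gives $|D:\fit D|\leq e^{9/2}$.)

We use Clifford theory and Gallagher's theorem, as in \cite[Chapters 6 and 11]{Is}, without further reference.

\section{Theorem B}

We begin with the simple groups.

\begin{lemma}\label{test}
There is a constant $b\geq2$ such that every nonabelian simple group $S$ has a subset $T\neq\{1\}$, with $1\in T$ and $|T|\leq b$, for which the following hold.
\begin{enumerate}[\upshape (a)]
\item For each $U<S$, some element of $T$ lies in no conjugate of $U$.
\item Each nonlinear $\psi\in\irr{\widehat S}$ vanishes on the preimages of some element of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $T=S$ satisfies (a) and (b), by the theorems of Jordan and Burnside, so we may ignore finitely many groups. Theorem~\ref{simple}(b) provides two elements for (a).

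We may assume that $\zent{\widehat S}$ is generated by two elements, each of which is a commutator $z=[g,x]$. If $z\notin\ker\psi$, then $\psi(g)=\psi(g^x)=\psi(gz)$ forces $\psi(g)=0$. Thus two more elements deal with all $\psi$ that are not characters of $S$. By Theorem~\ref{simple}(c), it remains to treat the characters of $S=\alt t$ for $t\geq9$.

Let $\psi$ be a constituent of the restriction of $\chi^\lambda\in\irr{\sym t}$, where $\lambda\neq(t),(1^t)$. An even zero $g$ of $\chi^\lambda$ is a zero of $\psi$, unless $\lambda$ is self-conjugate and its diagonal hook lengths form the cycle type of $g$. This exception does not arise in the choices below. By the Murnaghan--Nakayama rule, $\chi^\lambda(g)=0$ if $g$ has a cycle whose length is not a hook length of $\lambda$.

Let $t$ be odd. A $t$-cycle is a zero unless $\lambda=(t-j,1^j)$ with $0<j<t-1$. In that case, the value of $\chi^\lambda$ on the cycle type $(u,v,1)$ is the coefficient of $x^j$ in $(1-(-x)^u)(1-(-x)^v)$. So one of the types $(t-2,1,1)$ and $(t-3,2,1)$ is a zero.

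Let $t$ be even. The type $(t-1,1)$ is a zero unless $\lambda=(a,2,1^{t-a-2})$. The hook lengths of such a partition are $t-1$, $a$, $t-a$, and numbers not exceeding $t-4$. Hence the type $(t-2,2)$ is a zero if $a\notin\{2,t-2\}$, and the type $(t-3,3)$ is a zero otherwise.
\end{proof}

The following result finds common zeros on one layer of a group. Arguments of this kind, for a single character, go back at least to \cite{MNO}.

\begin{proposition}\label{layer}
Let $M\trianglelefteq N$, and let $\mathcal T$ be a set of irreducible characters of $N$ whose restrictions to $M$ are reducible.
\begin{enumerate}[\upshape (a)]
\item If $N/M$ is nilpotent, each $\theta\in\mathcal T$ vanishes outside a proper subgroup of $N$.
\item If $N/M$ is nilpotent, or is a direct power of a nonabelian simple group, then some element of $N$ is a zero of at least $|\mathcal T|/b^2$ members of $\mathcal T$.
\end{enumerate}
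\end{proposition}

\begin{proof}
Let $N/M$ be nilpotent. By \cite[Theorem 6.22]{Is}, each $\theta\in\mathcal T$ is induced from a proper subgroup containing $M$. This lies in a normal maximal subgroup, outside which $\theta$ vanishes. So (a) holds, and averaging over $N$ gives (b) in this case.

Now let $N/M=S^d$, and choose $y\in N$ with $yM=(y_1,\dots,y_d)$ uniformly distributed in $T^d$. It suffices to show that each $\theta\in\mathcal T$ vanishes at $y$ with probability at least $1/b^2$. Let $\eta$ be an irreducible constituent of $\theta_M$.

Suppose that the inertia subgroup $I$ of $\eta$ is proper. Then $\theta$ vanishes outside the conjugates of $I$. Either the projection of $I/M$ to some factor $i$ is proper, or its projection to some pair of factors $i,j$ is a diagonal subgroup. In the first case, a suitable value of $y_i$ keeps $y$ out of all conjugates of $I$, by Lemma~\ref{test}(a). In the second case, the condition $y_i\neq1=y_j$ does so.

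Suppose that $\eta$ is invariant, so that $\theta_M=e\eta$ with $e>1$. A representation affording $\theta$ is then a tensor product of two projective representations, one of which is an irreducible projective representation of $N/M$ of degree $e$. This lifts to a representation of $\widehat S^{\,d}$, with character $\psi_1\times\cdots\times\psi_d$, say. Some $\psi_i$ is nonlinear, and by Lemma~\ref{test}(b) a suitable value of $y_i$ forces $\theta(y)=0$.

In every case at most two coordinates have been prescribed, as required.
\end{proof}

We can now obtain the estimate quoted in the Introduction.

\begin{proD}
If $G$ is solvable, then $\alpha(G)\leq h(G)$.
\end{proD}

\begin{proof}
Take a normal series of length $h(G)$ with nilpotent factors. A nonlinear $\chi\in\irr G$ determines the unique factor $N/M$ such that $\chi_N$ is irreducible and $\chi_M$ is reducible. Since $N$ is not a union of two proper subgroups, Proposition~\ref{layer}(a) shows that two characters determining the same factor have a common zero.
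\end{proof}

The next three lemmas give lower bounds for the ratio $r$. Let $e(S)\geq1$ be the number of nonprincipal irreducible characters of $S$ that extend to $\aut S$.

\begin{lemma}\label{marking}
Let $M=S^d$ be a nonabelian minimal normal subgroup of $Y$. Let $P$ be the group induced by $Y$ on the $d$ simple factors, and let $s(P)$ be its number of orbits on the power set. Then
\[ r(Y)\geq(1+e(S))\,r(Y/M),\qquad r(Y)\geq\frac{s(P)}{|P:P'|},\qquad r(Y)\geq\frac{k(S)}{d^2|\out S|^2}. \]
\end{lemma}

\begin{proof}
If $\varphi\in\irr S$ extends to $\aut S$, then $\varphi\times\cdots\times\varphi$ extends to $Y$, so exactly $k(Y/M)$ irreducible characters of $Y$ lie over it. As $M\leq Y'$, the first inequality follows.

Fix a nonprincipal such $\varphi$. For a set $\Gamma$ of simple factors, let $\theta_\Gamma\in\irr M$ have component $\varphi$ on the factors in $\Gamma$ and the principal character on the others. Its inertia subgroup is the setwise stabilizer $Y_\Gamma$, to which it extends by Theorem~\ref{simple}(a). The number of irreducible characters of $Y$ over $\theta_\Gamma$ is therefore
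\[ k(Y_\Gamma/M)\geq|Y_\Gamma Y':Y'|\geq|Y:Y'|/|P:P'|, \]
where we use that $Y_\Gamma$ contains the kernel of $Y\to P$. Summing over the orbits of subsets gives the second inequality.

Finally, let $S_1$ be one simple factor. The subgroup $S_1\times\cent Y{S_1}$ has index at most $d\,|\out S|$, and its ratio is at least $k(S)$. Now apply Lemma~\ref{ratio}.
\end{proof}

In particular, by Lemma~\ref{ratio}, a chief series of any group $Y$ has at most $\log r(Y)$ nonabelian factors.

\begin{lemma}\label{radical}
If $Y\neq1$ has trivial solvable radical, then $\log\log|Y|\ll\sqrt{r(Y)}$.
\end{lemma}

\begin{proof}
Write $r=r(Y)$, and let $M=S^d$ and $P$ be as in Lemma~\ref{marking}. We claim that $\log d\ll\sqrt r$, and we may assume $d\geq2$.

Let $t\geq4$ be least such that $P$ has no composition factor $\alt j$ with $j>t$. If $t\geq7$, then $Y$ has a chief factor which is a power of $\alt t$, so $r\geq e(\alt t)$. Counting partitions that are not self-conjugate gives $t^4\ll e(\alt t)$. Thus $t^2\ll\sqrt r$ in all cases, and the claim follows if $t>\frac14c_1\sqrt{\log d}$. Otherwise, Theorem~\ref{perm}(a),(b) gives
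\[ r\geq s(P)/|P:P'|\geq2^{2d/\sqrt{\log d}}\geq d, \]
and the claim follows again.

Next we note that $|\out S|^2\log|S|\ll k(S)$. This is clear for alternating and sporadic groups. For $S$ of Lie type, with untwisted rank $l$ and field parameter $q\geq\sqrt2$, it follows from the standard estimates
\[ q^l/l\ll k(S),\qquad|\out S|\ll l\log q,\qquad\log|S|\ll l^2\log q. \]
So the third inequality of Lemma~\ref{marking} yields $\log|S|\ll rd^2$. Since $S$ is $2$-generated, $|Y:\cent YM|\leq|S|^{2d}d!$. Therefore $\log\log|Y:\cent YM|\ll\sqrt r$.

The group $Y$ has at most $\log r$ minimal normal subgroups, and their centralizers intersect trivially. The result follows.
\end{proof}

\begin{lemma}\label{solvable}
There is a constant $s_0\geq2$ such that $2^{s/7}\ll\log r(R)$ for every solvable group $R$ of Fitting height $s\geq s_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{ratio}, we may assume that all proper quotients of $R$ have smaller Fitting height. Then $R$ has trivial Frattini subgroup and $R=V\rtimes H$, where $V$ is a faithful irreducible $H$-module. Also $h(H)=s-1$ and $|R:R'|=|H:H'|$.

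Decompose $V$ into $d\geq1$ blocks of imprimitivity, in such a way that the stabilizer of a block $W$ induces a primitive group $L$ on it. Thus $H\leq L\wr P$, where $P$ is the transitive group induced on the blocks. With $\F$ and $w$ as in Lemma~\ref{primitive}, we have $|V|=|\F|^{wd}$ and
\[ |L|\leq|\F|^2w^{13/2}\leq|\F|^{2+7\log w},\qquad h(L)\leq2+7\log w. \]
Together with Theorem~\ref{perm}(c), this gives
\begin{equation}\label{height}
s\leq3+7\log(wd).
\end{equation}

We now bound $|H:H'|$. Set $\delta(1)=1$, and $\delta(d)=c_2/\sqrt{\log d}$ for $d\geq2$. Let $L=K_0>K_1>\dots>K_u=1$ be a chief series of $L$, and let $B_j$ be the intersection of $H$ with the subgroup $K_j^d$ of the base group. Then $B_j/B_{j+1}$ embeds in the $H$-module induced from the $\norm HW$-module $K_j/K_{j+1}$. By Theorem~\ref{perm}(d), its largest quotient with trivial action has order at most $|K_j/K_{j+1}|^{d\delta(d)}$. As $|P:P'|\leq2^{d\delta(d)}$, we get
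\[ |H:H'|\leq(2|L|)^{d\delta(d)}\leq|V|^{\varepsilon},\qquad\text{where }\ \varepsilon=\delta(d)\cdot\frac{3+7\log w}{w}. \]
Both factors of $\varepsilon$ are bounded, and they tend to $0$ as $d\to\infty$ and $w\to\infty$ respectively. So, by \eqref{height}, we have $\varepsilon\leq\beta/2$ once $s$ is large enough. Theorem~\ref{keller} then gives $r(R)\geq|V|^{\beta/2}\geq2^{\beta wd/2}$, and we conclude by \eqref{height}.
\end{proof}

We restate Theorem~B before proving it.

\begin{thmB}
There is an absolute constant $C$ such that $n(G)\leq C\,m(G)$ for every finite group $G$.
\end{thmB}

\begin{proof}
Define a normal series $G=N_0>N_1>\dots>N_u=1$ as follows. If $N_i$ is not perfect, let $N_{i+1}$ be its nilpotent residual. If $N_i\neq1$ is perfect, let $N_i/N_{i+1}$ be a chief factor of $G$, which is necessarily nonabelian. Say that $\chi\in\irr G$ has \emph{level} $i$ if it is irreducible on $N_i$ and reducible on $N_{i+1}$. Every nonlinear $\chi$ has exactly one level. The proof has four steps.

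\smallskip
\noindent(i) {\sl At most $b^2m(G)/r(G/N_i)$ characters have level $i$.}

Let $\mathcal T$ be the set of restrictions to $N_i$ of the characters of level $i$. By Gallagher's theorem, each $\theta\in\mathcal T$ has $|G:G'N_i|$ extensions to $G$, and lies under $k(G/N_i)$ irreducible characters of $G$. All of the latter restrict to multiples of $\theta$, so they vanish at the zeros of $\theta$. Proposition~\ref{layer}(b) now gives
\[ m(G)\geq k(G/N_i)\,|\mathcal T|/b^2. \]
The number of characters of level $i$ is $|G:G'N_i|\,|\mathcal T|$, and the claim follows.

\smallskip
\noindent(ii) {\sl If a group $X$ has a solvable normal subgroup of Fitting height $s$, then $s\ll\sqrt{r(X)}$.}

Let $R$ be the solvable radical of $X$, so that $h(R)\geq s$. We may assume $s\geq s_0$. Lemmas~\ref{solvable} and~\ref{ratio} give
\[ 2^{s/7}\ll\log r(R)\leq\log r(X)+2\log|X:R|. \]
If $R<X$, then $\log\log|X:R|\ll\sqrt{r(X)}$ by Lemmas~\ref{radical} and~\ref{ratio}. Taking logarithms proves the claim.

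\smallskip
\noindent(iii) {\sl We have $i^{3/2}\ll r(G/N_i)$.}

Write $r=r(G/N_i)$. At most $\log r$ of the first $i$ factors of the series are nonabelian chief factors. Consider $s$ consecutive nilpotent factors among the first $i$. By construction, they form a solvable normal subgroup of Fitting height exactly $s$ in a quotient of $G/N_i$. So $s\ll\sqrt r$ by (ii). Hence $i\ll(1+\log r)\sqrt r\ll r^{2/3}$.

\smallskip
\noindent(iv) {\sl Conclusion.}

By (i) and (iii),
\[ n(G)\leq b^2m(G)\sum_{i=0}^{u-1}\frac1{r(G/N_i)}\ll m(G)\Bigl(1+\sum_{i\geq1}i^{-3/2}\Bigr), \]
and the last series converges.
\end{proof}

\section{Theorem A}

We call an element \emph{fixed-point-free} on a module if it fixes no nonzero vector. The key tool of this section makes every nonzero element of a given module fixed-point-free on a new module, after a passage to a covering group. For $p$-groups without operators, this phenomenon is known from the theory of Frobenius--Wielandt complements (see \cite{Es} and \cite{Sc}). We need a version with operators and with a prescribed power.

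\begin{lemma}\label{cover}
Let $p$ be a prime, let $H$ be a group, and let $V$ be an $\F_p[H]$-module. Let $q$ be a power of $p$ with $q\geq\dim V$. Then there are a $p$-group $P$ acted on by $H$, and an $H$-equivariant epimorphism $P\to V$, with the following property. For every prime $\ell\equiv1\pmod p$, there is an $\F_\ell[P\rtimes H]$-module $U\neq0$ on which $x^q$ is fixed-point-free whenever $x\in P$ has nonzero image in $V$.
\end{lemma}

\begin{proof}
Let $\F_p\oplus V\oplus V^{\otimes2}\oplus\cdots\oplus V^{\otimes q}$ be the tensor algebra of $V$, truncated above degree $q$, and let $J$ be its ideal of elements without constant term. Then $P=1+J$ is a $p$-group on which $H$ acts. Taking the component of degree one is an equivariant epimorphism $P\to V$. If $x=1+a$ has image $v$, then
\[ x^q=1+a^q=1+v^{\otimes q}. \]
This element lies in $A=1+V^{\otimes q}$, which is an elementary abelian normal subgroup of $P\rtimes H$, central in $P$.

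Embed $V$, as a vector space, in the extension of $\F_p$ of degree $q$. The field norm restricts to a homogeneous polynomial of degree $q$ on $V$, with no nonzero root. Any homogeneous polynomial of degree $q$ has the form $v\mapsto f(v^{\otimes q})$ for a linear form $f$ on $V^{\otimes q}$. So there is such an $f$ with $f(v^{\otimes q})\neq0$ for all $v\neq0$.

Take $\zeta\in\F_\ell^\times$ of order $p$, and define $\lambda\colon A\to\F_\ell^\times$ by $\lambda(1+a)=\zeta^{f(a)}$. Let $U$ be the module of $P\rtimes H$ induced from $\lambda$. The eigenvalues of $1+v^{\otimes q}$ on $U$ are the elements $\zeta^{f((v^h)^{\otimes q})}$ with $h\in H$. None of them is $1$ if $v\neq0$.
\end{proof}

Our characters come from the following familiar construction.

\begin{lemma}\label{weil}
Let $p$ be an odd prime, let $H$ be a solvable $p'$-group, and let $U\neq0$ be an $\F_p[H]$-module. Set $V=U\oplus U^*$. There is an extraspecial group $E$, acted on by $H$, with $E/\zent E\cong V$ as a module, such that $E\rtimes H$ has a nonlinear irreducible character all of whose zeros have order divisible by $p$ modulo $\zent E$.
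\end{lemma}

\begin{proof}
The module $V$ has a nondegenerate invariant alternating form. Let $E=V\times\F_p$, with product
\[ (v,a)(v',a')=(v+v',\,a+a'+\tfrac12\langle v,v'\rangle), \]
and let $H$ act on the first coordinate. A faithful irreducible character of $E$ is $H$-invariant. By coprimality, it extends to a character $\chi$ of $E\rtimes H$.

In a representation affording $\chi$, the matrices of the elements $(v,0)$ form a basis of the full matrix algebra. Conjugation by $h\in H$ permutes this basis as $h$ permutes $V$. Taking traces, we get $|\chi(h)|^2=|\cent Vh|\neq0$.

An element whose order modulo $\zent E$ is prime to $p$ is conjugate to some $zh$, with $z\in\zent E$ and $h\in H$. Since $z$ acts as a scalar, $\chi(zh)\neq0$.
\end{proof}

We can now give the construction.

\begin{thmA}
For every $t\geq1$ there is a solvable group of odd order and Fitting height $t$ which has $t$ nonlinear irreducible characters with pairwise disjoint sets of zeros.
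\end{thmA}

\begin{proof}
We construct distinct odd primes $p_1,p_2,\dots$, and solvable groups with epimorphisms
\[ \cdots\to H_2\to G_2\to H_1\to G_1\to H_0=1. \]
The groups $G_i$ and $H_i$ will be $\{p_1,\dots,p_i\}$-groups of Fitting height at most $i$. The group $G_i=E_i\rtimes H_{i-1}$ will come from Lemma~\ref{weil} for the prime $p_i$, with module $V_i$ and character $\chi_i$. We set
\[ X_i=G_i/\zent{E_i}=V_i\rtimes H_{i-1}. \]
Call an element of $G_j$ or $H_j$, where $j\geq i$, \emph{$i$-singular} if its image in $X_i$ has order divisible by $p_i$. We shall arrange the following.

\smallskip
\noindent$(*)$ {\sl If an element of $H_{i-1}$ is $j$-singular for some $j<i$, then it is fixed-point-free on $V_i$.}

\smallskip
To start, let $p_1=3$ and $V_1=\F_3\oplus\F_3^{\,*}$, where the star denotes the dual space. Assume that $G_t$ has been constructed.

\smallskip
\noindent(i) {\sl The group $H_t$.}

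For each $i\leq t$, choose a power $q_i$ of $p_i$ with $q_i\geq\dim V_i$ and $q_i\geq|G_t|_{p_i}$. Apply Lemma~\ref{cover} to $H_{i-1}$, $V_i$ and $q_i$. This gives a group $Y_i=P_i\rtimes H_{i-1}$ with an epimorphism onto $X_i$. Let $H_t$ consist of those
\[ (g,y_1,\dots,y_t)\in G_t\times Y_1\times\cdots\times Y_t \]
such that $g$ and $y_i$ have the same image in $X_i$ for every $i$. Then $H_t$ maps onto $G_t$, and it is a solvable $\{p_1,\dots,p_t\}$-group of Fitting height at most $t$.

\smallskip
\noindent(ii) {\sl The group $G_{t+1}$.}

Choose a prime $p_{t+1}\equiv1\pmod{p_1\cdots p_t}$. Let $U_i$ be the $\F_{p_{t+1}}[Y_i]$-module given by Lemma~\ref{cover}, and regard $U=U_1\otimes\cdots\otimes U_t$ as an $H_t$-module. Lemma~\ref{weil} then provides $V_{t+1}=U\oplus U^*$, $G_{t+1}$ and $\chi_{t+1}$, and we have $h(G_{t+1})\leq t+1$.

To check $(*)$, let $x\in H_t$ be $j$-singular, and let $x'=(g,y_1,\dots,y_t)$ be its $p_j$-part. Since $H_{j-1}$ is a $p_j'$-group, $y_j$ lies in $P_j$, and it has nonzero image in $V_j$. So $y_j^{q_j}$ is fixed-point-free on $U_j$. For $i\neq j$, the $p_j$-part of $|Y_i|$ is that of $|H_{i-1}|$. This divides $q_j$, because $H_{i-1}$ is a quotient of $G_t$. Hence $y_i^{q_j}=1$ for all $i\neq j$. It follows that $(x')^{q_j}$ is fixed-point-free on $U$, and so also on $V_{t+1}$. This element is a power of $x$, so $x$ is fixed-point-free on $V_{t+1}$.

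\smallskip
\noindent(iii) {\sl No element of $G_t$ is both $j$-singular and $i$-singular for $j<i\leq t$.}

Let $x$ be $j$-singular, and let $h$ be its image in $H_{i-1}$. By $(*)$, the element $h$ is fixed-point-free on $V_i$, so every element of the coset $V_ih$ is conjugate to $h$ in $X_i$. Thus the image of $x$ in $X_i$ has order prime to $p_i$.

\smallskip
\noindent(iv) {\sl Conclusion.}

Inflate $\chi_1,\dots,\chi_t$ to $G_t$. They are nonlinear and irreducible, and by Lemma~\ref{weil} every zero of $\chi_i$ is $i$-singular. By (iii), their sets of zeros are pairwise disjoint. Finally, $h(G_t)\leq t$ by construction, and equality holds by the Proposition.
\end{proof}

The Corollary in the Introduction follows from Theorem~A, the Proposition, and the inequality $\alpha(G)\leq\kappa(G)$.

We remark that, unlike $\alpha(G)$, the number $\kappa(G)$ is not even bounded in terms of the Fitting height. Let $p$ be odd, and let $G$ be free of rank $d\geq2$ in the variety of groups of exponent $p$ and class at most $2$. Given any $d-2$ elements, some epimorphism from $G$ onto the nonabelian group of order $p^3$ and exponent $p$ sends all of them into the centre. A character of degree $p$ of this quotient vanishes on none of them, so $\kappa(G)\geq d-1$.

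\begin{thebibliography}{99}

\bibitem{BP} L. Babai, L. Pyber, \emph{Permutation groups without exponentially many orbits on the power set}, J. Combin. Theory Ser. A 66 (1994).

\bibitem{BBCP} M. Bianchi, J. M. A. Brough, R. D. Camina, E. Pacifici, \emph{On vanishing class sizes in finite groups}, arXiv:1706.05611.

\bibitem{BCLP} M. Bianchi, D. Chillag, M. L. Lewis, E. Pacifici, \emph{Character degree graphs that are complete graphs}, Proc. Amer. Math. Soc. 135 (2007).

\bibitem{Bl} H. I. Blau, \emph{A fixed-point theorem for central elements in quasisimple groups}, Proc. Amer. Math. Soc. 122 (1994).

\bibitem{BKR} R. M. Bryant, L. G. Kov\'acs, G. R. Robinson, \emph{Transitive permutation groups and irreducible linear groups}, Quart. J. Math. Oxford 46 (1995).

\bibitem{Di} J. D. Dixon, \emph{The solvable length of a solvable linear group}, Math. Z. 107 (1968).

\bibitem{Es} A. Espuelas, \emph{The complement of a Frobenius--Wielandt group}, Proc. London Math. Soc. 48 (1984).

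\bibitem{GM} R. Guralnick, G. Malle, \emph{Simple groups admit Beauville structures}, J. London Math. Soc. 85 (2012).

\bibitem{HMM} N. N. Hung, A. Moret\'o, L. Morotti, \emph{Common zeros of irreducible characters}, J. Aust. Math. Soc. (2024).

\bibitem{Is} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem{KLS} W. M. Kantor, A. Lubotzky, A. Shalev, \emph{Invariable generation and the Chebotarev invariant of a finite group}, J. Algebra 348 (2011).

\bibitem{Ke} T. M. Keller, \emph{Finite groups have even more conjugacy classes}, Israel J. Math. 181 (2011).

\bibitem{LMPST} M. L. Lewis, L. Morotti, E. Pacifici, L. Sanus, H. P. Tong-Viet, \emph{On common zeros of characters of finite groups}, arXiv:2409.14811.

\bibitem{LMM} A. Lucchini, F. Menegazzo, M. Morigi, \emph{Asymptotic results for transitive permutation groups}, Bull. London Math. Soc. 32 (2000).

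\bibitem{LSS} A. Lucchini, L. Sabatini, P. Spiga, \emph{A subexponential bound on the cardinality of abelian quotients in finite transitive groups}, Bull. London Math. Soc. 53 (2021).

\bibitem{MNO} G. Malle, G. Navarro, J. B. Olsson, \emph{Zeros of characters of finite groups}, J. Group Theory 3 (2000).

\bibitem{MW} O. Manz, T. R. Wolf, \emph{Representations of solvable groups}, Cambridge University Press, 1993.

\bibitem{Mo} A. Moret\'o, \emph{Complex group algebras of finite groups: Brauer's Problem 1}, Adv. Math. 208 (2007).

\bibitem{MS} A. Moret\'o, J. Sangroniz, \emph{On the number of zeros in the columns of the character table of a group}, J. Algebra 279 (2004).

\bibitem{Sc} C. M. Scoppola, \emph{Abelian generalized Frobenius complements for $p$-groups and the Hughes problem}, Arch. Math. 52 (1989).

\end{thebibliography}

\end{document}
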